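\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\LL}{\mathcal L}
\newcommand{\ddc}{dd^c}
\newcommand{\eps}{\varepsilon}
\newcommand{\FS}{\omega_{\mathrm{FS}}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\PSH}{PSH}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[A Montel theorem for Levi currents]
{A Montel Theorem for the Levi Currents of H\"older Continuous
Maximal Plurisubharmonic Functions}
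\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $u$ be a H\"older continuous plurisubharmonic function on a domain
in $\C^2$ with $(\ddc u)^2=0$. Its Levi current has a tangent line at
almost every point. We prove that the current is uniformly laminar
near a point if and only if, near that point, these lines omit a set
of positive area in $\PP^1$. In that case they satisfy a log-Lipschitz
estimate whose constant depends only on the omitted area. An entire
solution with this property is therefore a cylinder. The proof
approximates the tangent lines by meromorphic functions, lifts the
current to the bundle of directions, and applies a Schwarz lemma to
pairs of points.
\end{abstract}

\maketitle

\section{Introduction}

Let $u$ be a continuous plurisubharmonic function on a domain
$\Omega\subset\C^2$ which is maximal, that is,
\begin{equation}\label{eq:hcma}
 (\ddc u)^2=0,\qquad \ddc=i\partial\bar\partial.
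\end{equation}
Where $u$ is smooth and $T=\ddc u$ is nonzero, $T$ is an average of
disjoint holomorphic curves on which $u$ is harmonic. One says that
$T$ is uniformly laminar. Some weak solutions have this structure and
others do not. The problem is to decide which ones do.

The classical positive results rest on differentiability. Bedford and
Kalka \cite{BK} treated $u\in C^3$. Yang and You \cite{YY}, addressing
a question of Dujardin and Guedj \cite[Question~3.17]{DG}, recently
proved uniform laminarity on $\{T\ne0\}$ for $u\in C^2$. They also
observed that it fails at the origin for $|zw|^2$, because the
Levi-null directions have no limit there.

Below $C^2$ there are more serious counterexamples. Sibony found
$C^{1,1}$ solutions whose currents are not uniformly laminar (see
\cite{Du1}). Dujardin constructed solutions of class $C^{1,\alpha}$,
for all $\alpha<1$, such that $\supp T$ contains no holomorphic disk
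\cite{Du1}, as well as a non-laminar dynamical Green current
\cite{Du3}. Criteria that apply to rough currents start from extra
structure: approximating curves of controlled genus \cite{dT}, a given
lamination \cite{FWW}, or a $C^1$ distribution \cite{AM}.

We replace differentiability by a condition on the \emph{values} of
the null direction. Let $\sigma$ be the trace measure of $T$. At
$\sigma$-almost every $x$ the current has a tangent line
$\gamma(x)\in\PP^1$ (see \cite{Du2} or Lemma~\ref{lem:diag}); for
$u\in C^2$ it is the kernel of the Levi form. We call $\gamma$ the
\emph{Gauss map}. It \emph{omits} a Borel set $E\subset\PP^1$ on $W$ if
$\sigma(W\cap\gamma^{-1}(E))=0$. For example, it omits an open set if
$u_{w\bar w}\le Cu_{z\bar z}$ in the sense of distributions. Let
$\delta$ denote the chordal distance on $\PP^1$.

\begin{theorem}\label{thm:main}
Let $u\in\PSH(\Omega)$ be locally H\"older continuous and satisfy
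\eqref{eq:hcma}. Suppose that the Gauss map of $T=\ddc u$ omits a set
$E\subset\PP^1$ of positive area on $\Omega$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.3em]
\item \emph{Regularity of the null directions.} The Gauss map has a
continuous representative on $\supp T$. If $B(x_0,R)\subset\Omega$ and
$x_1,x_2\in\supp T\cap B(x_0,R/2)$, then
\begin{equation}\label{eq:loglip}
 \delta(\gamma(x_1),\gamma(x_2))\le
 C\,\frac{|x_1-x_2|}{R}\log\frac{4R}{|x_1-x_2|},
\end{equation}
where $C$ depends only on the area of $E$.
\item \emph{Lamination and transverse measure.} The current $T$ is
uniformly laminar. Near each point of $\supp T$, in suitable affine
coordinates $(z,w)$ centered at that point,
\begin{equation}\label{eq:laminar}
 T=\int[\Gamma_\xi]\,d\nu(\xi),\qquad \nu=\ddc\bigl(u(\cdot,0)\bigr).
\end{equation}
Here $\Gamma_\xi=\{z=h_\xi(w)\}$, $\xi\in\supp\nu$, are disjoint
holomorphic graphs with $h_\xi(0)=\xi$, and $u$ is harmonic on each of
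them.
\end{enumerate}
\end{theorem}

The hypothesis is locally necessary, so we obtain a characterization.

\begin{corollary}\label{cor:char}
Let $u\in\PSH(\Omega)$ be a locally H\"older continuous solution of
\eqref{eq:hcma}, and let $x_0\in\supp T$. The following are equivalent:
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2.3em]
\item $T$ is uniformly laminar near $x_0$;
\item $\gamma$ has a continuous representative on $\supp T$ near $x_0$;
\item $\gamma$ omits a set of positive area on some neighborhood of
$x_0$.
\end{enumerate}
\end{corollary}

Thus the obstruction seen in $|zw|^2$ is the only one. The foliation
and the uniform laminarity in \cite{YY} are the case $u\in C^2$,
$T(x_0)\ne0$. At the other extreme, the Gauss map of Dujardin's current
in \cite{Du1} omits no set of positive area near any point of the
support. The corollary also applies to the Green current of any
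endomorphism of $\PP^2$ of degree at least two, away from the support
of the equilibrium measure. There $\gamma$ is the field of Fatou
directions of \cite{Du2}.

Since \eqref{eq:loglip} does not involve the H\"older norm of $u$, it
yields an analogue of Osserman's theorem on the Gauss map of complete
minimal surfaces \cite{Os}.

\begin{corollary}\label{cor:cyl}
If $\Omega=\C^2$ in Theorem~\ref{thm:main}, then $u$ is the sum of a
pluriharmonic function and a subharmonic function of one complex linear
form.
\end{corollary}

The main difficulty is that $\gamma$ is only measurable, with respect
to a measure that may be singular. Our first step is a regularity
theorem valid for all H\"older solutions, including those with no
leaves. We regard $\PP^1$ as the sphere of rank-one orthogonal
projections in the space $\HH$ of Hermitian $2\times2$ matrices. For a
smooth map $\phi$, we write $\nabla\phi(x)$ for the restriction of
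$d\phi_x$ to the line $\gamma(x)$.

\begin{theorem}\label{thm:gauss}
Let $u\in\PSH(\Omega)$ be any locally H\"older continuous solution of
\eqref{eq:hcma}. Near each point there is a uniformly bounded sequence
of smooth $\HH$-valued maps $\gamma_k\to\gamma$, $\sigma$-a.e., such
that $\nabla\gamma_k$ converges in $L^p(\sigma)$ for every
$1\le p<2$. The limit $\nabla\gamma$ does not depend on the sequence,
and $\nabla\gamma(x):\gamma(x)\to T_{\gamma(x)}\PP^1$ is complex linear
for $\sigma$-a.e.\ $x$.
\end{theorem}

Simple examples show that Theorem~\ref{thm:main} is sharp in three
respects.

\begin{proposition}\label{prop:sharp}
In Theorem~\ref{thm:main}, no set of area zero can serve as $E$, the
logarithm in \eqref{eq:loglip} cannot be removed, and \eqref{eq:hcma}
cannot be weakened to the condition that $T$ has rank one
$\sigma$-almost everywhere.
\end{proposition}

We do not know whether H\"older continuity can be relaxed to continuity.

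The proof starts from an idea of Berman and Berndtsson \cite{BB}:
logarithms of Bergman functions are subharmonic along a degenerate
Monge--Amp\`ere current. For H\"older weights $ku$ these logarithms are
$O(\log k)$, as in Demailly's approximation \cite{De}. Using random
holomorphic functions, in the spirit of \cite{SZ}, we approximate
$\gamma$ by meromorphic functions with energy $O(\log k)$ on $T$ and
error $O(k^{-c})$. This proves Theorem~\ref{thm:gauss}. When a set of
positive area is omitted, a theorem of Nguyen Xuan Uy \cite{Uy} and
Stokes' formula show that $\gamma$ has finite energy and that $T$ lifts
to a closed current on $\Omega\times\PP^1$. Ahlfors' proof of the
Schwarz lemma \cite{Ah}, applied on the square of this lift, gives
\eqref{eq:loglip}. A Frobenius argument then produces the leaves.
Analysis on positive currents in this general sense goes back to
Berndtsson and Sibony \cite{BS}.

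\section{Preliminaries}

We write $\Delta_r=\{|\zeta|<r\}$, $dA$ for Lebesgue measure on $\C$,
and
\[
 \sigma=T\wedge\tfrac i2(dz\wedge d\bar z+dw\wedge d\bar w),\qquad
 \FS=\ddc\log(1+|a|^2),
\]
where $a$ is the affine coordinate on $\PP^1$. If $e,e'$ are unit
vectors, then $\delta([e],[e'])=|\det(e,e')|$. This is a constant
multiple of the Euclidean distance in $\HH$.

\begin{definition}\label{def:ul}
The current $T$ is \emph{uniformly laminar near $x_0$} if, in suitable
coordinates, it equals $\int[\Gamma_\xi]\,d\nu(\xi)$ near $x_0$, where
$\nu$ is a positive measure and $(\Gamma_\xi)_{\xi\in\supp\nu}$ is a
continuous family of disjoint holomorphic graphs over a common disk;
see \cite{DG}.
\end{definition}

From now on $u$ is a locally H\"older continuous plurisubharmonic
solution of \eqref{eq:hcma}. The equation means that
\begin{equation}\label{eq:weak}
 \int u\,\ddc\chi\wedge T=0\qquad(\chi\in C_c^\infty(\Omega)).
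\end{equation}
With $(x^1,x^2)=(z,w)$, define a matrix $\gamma(x)\in\HH$ by
$T\wedge\frac i2dx^j\wedge d\bar x^l=\gamma_{jl}\,\sigma$. It is
nonnegative and has trace one. The first assertion below is contained
in \cite[\S3]{Du2}; we also need the rate.

\begin{lemma}\label{lem:diag}
The matrix $\gamma$ has rank one $\sigma$-a.e. If $u$ is
$\alpha$-H\"older near a compact set $K$, then for small $r$,
\begin{equation}\label{eq:diag}
 \iint_{x\in K,\ |x-x'|\le r}\delta(\gamma(x),\gamma(x'))^2
 \,d\sigma(x)\,d\sigma(x')\le Cr^{4+\alpha}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\varrho_r$ be a mollifier supported in $B(0,2r)$ with
$\varrho_r\ge cr^{-4}$ on $\overline{B(0,r)}$, and let
$u_r=u*\varrho_r$. Take a cutoff $\chi\ge0$ equal to $1$ on $K$.
Expanding the wedge product and using \eqref{eq:weak}, we get
\begin{align*}
 \iint\chi(x)\varrho_r(x-x')\bigl(1-\tr\gamma(x)\gamma(x')\bigr)
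 \,d\sigma\,d\sigma
 &=\int\chi\,\ddc u_r\wedge T\\
 &=\int(u_r-u)\,\ddc\chi\wedge T\le Cr^\alpha.
\end{align*}
The factor $1-\tr\gamma(x)\gamma(x')$ is at least the smaller
eigenvalue of $\gamma(x)$. Also
$\liminf_{r\to0}r^{-4}\sigma(B(x,r))>0$ for $\sigma$-a.e.\ $x$. By
Fatou's lemma that eigenvalue vanishes a.e. For rank-one projections
$1-\tr\gamma\gamma'=\delta(\gamma,\gamma')^2$, which gives
\eqref{eq:diag}.
\end{proof}

Choose a measurable unit vector $e=(e_z,e_w)$ spanning $\gamma$. Then
\begin{equation}\label{eq:polar}
 \Theta\wedge T=\Theta(e,ie)\,\sigma
\end{equation}
for every continuous $2$-form $\Theta$. For real linear forms $L,L'$
on $\gamma(x)$, we identify $L\wedge L'$ with the number
$(L\wedge L')(e,ie)$. Since $T$ is closed,
\begin{equation}\label{eq:stokes}
 \int\nabla\phi\wedge\nabla\psi\,d\sigma=0
\end{equation}
for smooth real $\phi,\psi$ whose supports have compact intersection.

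\section{Meromorphic approximation of the null direction}
\label{sec:approx}

Fix a point of $\supp T$ and move it to the origin. After a dilation,
$u$ is $\alpha$-H\"older on $B(0,5)\Subset\Omega$. Put $U=\Delta_1^2$.
The function $\delta(\cdot,a)^{-1}$ is integrable on $\PP^1$. By
Fubini's theorem, a unitary change of coordinates therefore ensures
\begin{equation}\label{eq:generic}
 \int_U|e_w|^{-1}\,d\sigma<\infty.
\end{equation}
Let $v=e_z/e_w$ be the slope of $\gamma$. We write $\norm{\cdot}_p$ for
the norm of $L^p(U,\sigma)$. All estimates below concern large integers
$k$, with constants independent of $k$.

A statement depending on $k$ and $x\in U$ holds \emph{typically} if it
fails only on a set of $\sigma$-measure $O(k^{-c})$, for some $c>0$. If
$\norm{\phi_k}_1=O(\log^2k)$, then for each $\eps>0$ typically
$|\phi_k|\le k^\eps$. In particular, typically $|e_w|\ge k^{-\eps}$ and
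$|v|\le k^\eps$.

\subsection{Tempered functions and cutoffs}

\begin{definition}
A sequence of holomorphic functions $P_k$ on $\Delta_2^2$ is
\emph{tempered of degree $m_k$}, where $0\le m_k\le k^C$, if the
pointwise norm
\[
 |P_k|_u:=|P_k|e^{-m_ku}
\]
is bounded by a power of $k$ on each compact subset. A \emph{tempered
quotient} is a quotient of two tempered sequences of the same degree.
\end{definition}

Products of tempered sequences are tempered, and their degrees add.
Derivatives are tempered of the same degree, by Cauchy's estimate on
balls of radius $k^{-C/\alpha}$, where $m_ku$ has bounded oscillation.
The sequences $P_{2k}$ and $P_{k^N}$, for fixed $N$, are also tempered.

\begin{lemma}\label{lem:tempered}
Let $G_k=P_k/Q_k$ be a tempered quotient, and let $A,b>0$. Then
\begin{align}
 \int_{U\cap\{|Q_k|_u\ge k^{-A}\}}
 \frac{|\nabla G_k|^2}{(1+|G_k|^2)^2}\,d\sigma&\le C\log k,
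 \label{eq:spherical}\\
 \int_{U\cap\{|P_k|_u,\,|Q_k|_u\ge k^{-A}\}}
 \frac{|\nabla G_k|^2}{|G_k|^2}\,d\sigma&\le C\log^2k.
 \label{eq:logder}
\end{align}
There are also smooth functions $\theta_k:U\to[0,1]$ with
$\norm{\nabla\theta_k}_2\le C$ such that
\begin{equation}\label{eq:cutoff}
 \begin{aligned}
 \theta_k&=1&&\text{where }|Q_k|_u\ge k^{-A}\text{ and }|G_k|\le k^b,\\
 \theta_k&=0&&\text{where }|Q_k|_u\le k^{-A-1}\text{ or }
 |G_k|\ge k^{2b}.
 \end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
Fix a cutoff $\chi\ge0$ in $\Delta_2^2$ equal to $1$ on $U$. If
$\varphi$ is continuous and plurisubharmonic near $\supp\chi$, and
$|\varphi-2m_ku|\le C\log k$ there, then \eqref{eq:weak} gives
\begin{equation}\label{eq:cln}
 \int\chi\,\ddc\varphi\wedge T
 =\int(\varphi-2m_ku)\,\ddc\chi\wedge T\le C\log k.
\end{equation}
The choice
$\varphi=\max\{\log(|P_k|^2+|Q_k|^2),\,2m_ku-(2A+1)\log k\}$ proves
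\eqref{eq:spherical}.

Let $u_k$ be a mollification of $u$ with $m_k|u_k-u|\le1$ near
$\supp\chi$, and put
\[
 \ell^P=\frac{\log\bigl(|P_k|^2e^{-2m_ku_k}+k^{-2A-4}\bigr)}{2\log k}
 =\max\Bigl\{\frac{\log|P_k|_u}{\log k},-A-2\Bigr\}+o(1).
\]
This function is smooth and uniformly bounded. Moreover
$(2\log k)\ell^P$ is the difference of the plurisubharmonic functions
$\log(|P_k|^2+k^{-2A-4}e^{2m_ku_k})$ and $2m_ku_k$, both of which
satisfy \eqref{eq:cln}. Hence $\chi\,\ddc\ell^P\wedge T$ has bounded
total variation. Integrating the identity
\[
 |\nabla\ell|^2\sigma=(\ddc\ell^2-2\ell\,\ddc\ell)\wedge T
\]
against $\chi$ gives $\norm{\nabla\ell^P}_2\le C$. The same holds for
$\ell^Q$. On the set in \eqref{eq:logder},
\[
 \bigl|\nabla\log|G_k|\bigr|\le
 C\log k\,(|\nabla\ell^P|+|\nabla\ell^Q|),
\]
which proves that estimate. Finally, take a smooth $[0,1]$-valued
function $\kappa$ equal to $0$ on $(-\infty,\frac13]$ and to $1$ on
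$[\frac23,\infty)$, and set
\[
 \theta_k=\kappa(\ell^Q+A+1)\,\kappa\bigl(2-(\ell^P-\ell^Q)/b\bigr).
 \qedhere
\]
\end{proof}

\subsection{Functions with large transverse derivatives}

Let $\mathcal H_k$ be the Hilbert space of holomorphic functions on
$\Delta_3^2$ with $\int|f|^2e^{-2ku}<\infty$. We use the
Ohsawa--Takegoshi theorem \cite{OT} in the following form. Let $D$ be a
bounded pseudoconvex domain, $\varphi\in\PSH(D)$, and $H$ an affine
complex subspace. Every holomorphic $f$ on $D\cap H$ has a holomorphic
extension $F$ to $D$ with
$\int_D|F|^2e^{-\varphi}\le C_D\int_{D\cap H}|f|^2e^{-\varphi}$.

\begin{lemma}\label{lem:peak}
Typically, a point $x=(z_0,w_0)\in U$ has the following property. For
every $j\ge0$ there is $f_j\in\mathcal H_k$ such that
\[
 f_j(z,w_0)=(z-z_0)^j+O(|z-z_0|^{j+1}),\qquad
 \norm{f_j}_{\mathcal H_k}\le C_jk^{-j/4}e^{-ku(x)}.
\]
\end{lemma}

\begin{proof}
Put $\eps=k^{-1/2}$. For each $w$, let $\underline u(\cdot,w)$ be the
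largest subharmonic minorant of $u(\cdot,w)-\eps|z|^2$ on $\Delta_3$.
The function $\underline u$ is continuous, satisfies
$u-9\eps\le\underline u\le u$, and is harmonic in $z$ off the contact
set $K=\{\underline u=u-\eps|z|^2\}$.

On each slice, $\max\{\underline u+\eps|z|^2+\eta,u\}$ equals its first
entry near $K$ and tends to $u$ as $\eta\downarrow0$. Thus
$\ddc_z\underline u\le\mathbf 1_K\ddc_zu$. For a cutoff $\chi(z)\ge0$
equal to $1$ on $\Delta_1$, it follows that
\[
 \int\chi\,\mathbf 1_{K^c}\,\ddc_zu\le
 \int(u-\underline u)\,\ddc\chi\le C\eps.
\]
Since $|e_w|^2\sigma=\ddc_zu\,dA(w)$, we obtain
$\int_{U\setminus K}|e_w|^2d\sigma\le Ck^{-1/2}$. Typically
$|e_w|\ge k^{-1/8}$, so typically $x\in K$.

For $x\in K$, the function
$\psi(z)=\underline u(z,w_0)+\eps(|z|^2-|z-z_0|^2)$ is subharmonic. It
satisfies $\psi\le u(\cdot,w_0)-\eps|z-z_0|^2$, with equality at $z_0$.
Extension from $z_0$ with weight $2k\psi$ gives a holomorphic $h$ with
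$h(z_0)=1$ and
\[
 \int_{\Delta_3}|h|^2e^{2\sqrt k|z-z_0|^2}e^{-2ku(z,w_0)}\,dA
 \le Ce^{-2ku(x)}.
\]
Now use $|z-z_0|^{2j}\le C_jk^{-j/2}e^{2\sqrt k|z-z_0|^2}$, and extend
$(z-z_0)^jh$ from the slice to $\Delta_3^2$.
\end{proof}

\begin{proposition}\label{prop:approx}
There are a tempered quotient $v_k=P_k/Q_k$ and a constant $A$ such
that typically
\begin{equation}\label{eq:approx}
 |Q_k|_u\ge k^{-A},\qquad |v_k-v|\le k^{-1/24}.
\end{equation}
\end{proposition}

\begin{proof}
We construct a logarithmic $1$-form which is large on $\partial_z$ and
much smaller on $e$. Its kernel then approximates $\gamma$.

\smallskip\noindent\emph{Random functions.}
Let $f,g$ be independent series in an orthonormal basis of
$\mathcal H_k$, with independent standard complex Gaussian
coefficients. The submean inequality on balls of radius $k^{-1/\alpha}$
bounds the expectation of $|f|^2e^{-2ku}$ by $Ck^{4/\alpha}$ on
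$\Delta_{5/2}^2$. Apply Markov's inequality to the integral over this
bidisk, and then the submean inequality again. With probability
$1-O(1/k)$, we get
\begin{equation}\label{eq:sup}
 |f|e^{-ku},\ |g|e^{-ku}\le k^M\quad\text{on }\Delta_2^2,
 \qquad M=4/\alpha+1.
\end{equation}

Fix an integer $J\ge40(M+1)$ and put $G_j=\partial_z^j(f/g)$. Let $x$
be a point with the property in Lemma~\ref{lem:peak}. The Gaussian
variable $g(x)$ has standard deviation at least $C_0^{-1}e^{ku(x)}$.
Conditionally on $g$, the variable $G_j(x)$ is a centered complex
Gaussian. Its standard deviation is the norm on $\mathcal H_k$ of the
functional $F\mapsto\partial_z^j(F/g)(x)$. Testing on $f_j$ shows that
this norm is at least $C_j^{-1}k^{j/4}e^{ku(x)}/|g(x)|$. Hence, with
probability $1-O(1/k)$, we have \eqref{eq:sup} and
\begin{equation}\label{eq:lower}
 |g(x)|e^{-ku(x)}\ge k^{-1},\qquad
 |G_j(x)|\ge k^{j/4-M-1}\quad(0\le j\le J).
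\end{equation}
In that case $|G_0(x)|\le k^{M+1}$, so $|G_J(x)/G_0(x)|\ge k^{J/5}$.
Thus $|G_{j+1}(x)/G_j(x)|\ge k^{1/5}$ for some $j<J$.

\smallskip\noindent\emph{The logarithmic form.}
Choose $c_0,\dots,c_{J-1}$ independently and uniformly in $\Delta_1$,
and set
\[
 \vartheta=\sum_{j<J}c_j\frac{dG_j}{G_j},\qquad\text{so that}\quad
 \vartheta(\partial_z)=\sum_{j<J}c_j\frac{G_{j+1}}{G_j}.
\]
With probability $1-O(k^{-1/15})$, we also have
$|\vartheta(\partial_z)|\ge k^{1/6}$ at $x$. By Fubini's theorem we can
fix one outcome for each $k$ so that \eqref{eq:sup} holds, while
\eqref{eq:lower} and this last bound hold typically.

The function $N_j=g^{j+1}G_j$ is a homogeneous polynomial of degree
$j+1$ in $f$, $g$ and their derivatives. It is therefore tempered of
degree $(j+1)k$. By \eqref{eq:lower}, typically $|g|_u$ and all
$|N_j|_u$ are bounded below by a fixed power of $k$. Now
\eqref{eq:logder} shows that typically $|\vartheta(e)|\le k^{1/12}$.

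Put $\Pi=gN_0\cdots N_{J-1}$, $Q_k=\Pi\,\vartheta(\partial_z)$, and
$P_k=-\Pi\,\vartheta(\partial_w)$. These are holomorphic and tempered
of the same degree, and the first bound in \eqref{eq:approx} holds
typically. Since typically $|e_w|\ge k^{-1/24}$, we also have typically
\[
 \Bigl|v-\frac{P_k}{Q_k}\Bigr|
 =\frac{|\vartheta(e)|}{|e_w|\,|\vartheta(\partial_z)|}
 \le k^{\frac1{12}+\frac1{24}-\frac16}=k^{-1/24}.\qedhere
\]
\end{proof}

\section{The Gauss map and its lift}\label{sec:lift}

We keep the notation of Section~\ref{sec:approx}, and now let $k$ run
through the powers of $2$.

\subsection{Holomorphy along the current}

\begin{proof}[Proof of Theorem~\ref{thm:gauss}]
Let $\iota(a)=[a:1]\in\PP^1\subset\HH$. This map has bounded second
derivatives, and $|d\iota|\le C(1+|a|^2)^{-1}$. Apply
\eqref{eq:cutoff} to $Q_k/Q_k$, with $A+1$ in place of $A$. We obtain
cutoffs $\tau_k$ equal to $1$ where $|Q_k|_u\ge k^{-A-1}$ and to $0$
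where $|Q_k|_u\le k^{-A-2}$. The maps
\[
 \gamma_k=\tau_k\,\iota(v_k)
\]
are smooth and uniformly bounded. By \eqref{eq:spherical},
$\norm{\nabla\gamma_k}_2^2\le C\log k$. The same estimate shows that,
for every $\eps>0$, typically
\begin{equation}\label{eq:gradv}
 |\nabla v_k|\le k^\eps.
\end{equation}

The function $G_k=k^{1/24}(v_k-v_{2k})$ is a tempered quotient with
denominator $Q_kQ_{2k}$, and typically $|G_k|\le2$. By
\eqref{eq:spherical}, typically $|\nabla G_k|\le k^\eps$. Together with
\eqref{eq:gradv}, this gives typically
\[
 |\nabla\gamma_k-\nabla\gamma_{2k}|\le
 C|v_k-v_{2k}|\,|\nabla v_k|+C|\nabla(v_k-v_{2k})|\le k^{-1/30}.
\]
On the exceptional set we use H\"older's inequality and the $L^2$
bound. For each $p<2$ we obtain
$\norm{\nabla\gamma_k-\nabla\gamma_{2k}}_p\le Ck^{-c_p}$ with $c_p>0$.
Summing over the powers of $2$ gives a limit $\nabla\gamma$ with
\begin{equation}\label{eq:rate}
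 \norm{\nabla\gamma_k-\nabla\gamma}_p\le Ck^{-c_p}.
\end{equation}

By the Borel--Cantelli lemma, at almost every $x$ we have
$\gamma_k\to\gamma$, $\nabla\gamma_k\to\nabla\gamma$, and
$|Q_k|_u\ge k^{-A}$ for large $k$. For such $k$, $\gamma_k$ is a
holomorphic map into $\PP^1$ near $x$. Hence $\nabla\gamma(x)$ is a
complex linear map into $T_{\gamma(x)}\PP^1$.

For uniqueness, let $\phi_k$ be smooth and real, with $\phi_k\to0$ and
$\nabla\phi_k\to L$ in $L^1(\sigma)$. Apply \eqref{eq:stokes} to
$\chi\phi_k$ and a real linear function $\psi$. In the limit,
$\int\chi\,L\wedge\nabla\psi\,d\sigma=0$ for every cutoff $\chi$ and
every such $\psi$. Thus $L=0$.
\end{proof}

\subsection{Omitted directions and finite energy}

We need cutoffs that remove the places where $\nabla\gamma_k$ is large.

\begin{lemma}\label{lem:theta}
For every $b>0$ there are smooth $\theta_k:U\to[0,1]$, typically equal
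to $1$, such that $\norm{\nabla\theta_k}_2\le C$ and
$\norm{\theta_k\nabla\gamma_k}_3\le Ck^{2b}$.
\end{lemma}

\begin{proof}
On $U_k=U\cap\{|Q_k|_u>k^{-A-1}\}$ we have $\gamma_k=\iota(v_k)$ and
$|dv_k|\le k^{M'}$ for a constant $M'$. Let $n=k^N$, and let $Z_k$ be
the set where \eqref{eq:approx} fails at the index $n$. Fix $N$ so
large that $\sigma(Z_k)\le k^{-3M'}$ and $n^{-1/24}\le k^{-M'}$.

The function $R_k=\partial_wv_k+v_n\partial_zv_k$ is a tempered
quotient with denominator $Q_k^2Q_n$. On $U_k\setminus Z_k$,
\[
 |dv_k(e)-e_wR_k|=|e_w|\,|v-v_n|\,|\partial_zv_k|\le1.
\]
By \eqref{eq:generic} and \eqref{eq:gradv}, typically $|R_k|\le k^b$.
Let $\theta_k$ be the product of two cutoffs from \eqref{eq:cutoff}:
one for $Q_k/Q_k$ with exponent $A$, and one for $R_k$ with exponent
$(N+2)A$. It is typically $1$ and vanishes outside $U_k$. Where it is
nonzero, $|\nabla\gamma_k|\le Ck^{2b}$ off $Z_k$ and
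$|\nabla\gamma_k|\le Ck^{M'}$ on $Z_k$. The $L^3$ bound follows.
\end{proof}

Put $\tilde e=(e,\nabla\gamma(e))$, a tangent vector to
$\Omega\times\PP^1$ at $(x,\gamma(x))$.

\begin{proposition}\label{prop:lift}
Suppose that $\gamma$ omits a set $E$ of positive area on $\Omega$.
Then $\nabla\gamma\in L^2_{\mathrm{loc}}(\sigma)$, and
\[
 \langle\widetilde T,\Theta\rangle
 =\int\Theta_{(x,\gamma(x))}(\tilde e,i\tilde e)\,d\sigma(x)
\]
defines a positive closed current of bidimension $(1,1)$ on
$\Omega\times\PP^1$.
\end{proposition}

\begin{proof}
The statement is local, so it suffices to prove it over
$U'=\Delta_{1/2}^2$. Shrinking $E$, we may assume that it is a totally
disconnected compact subset of $\C\subset\PP^1$.

\smallskip\noindent\emph{A Lipschitz primitive of the area form.}
By \cite{Uy}, for every compact $E\subset\C$ of positive area there is
a nonconstant bounded Lipschitz function $F$ on $\C$ which is
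holomorphic off $E$. Our $E$ has dense connected complement, so
$F=F(\infty)+ca^{-j}+\cdots$ near infinity, with $c\ne0$. Replacing $F$
by $c^{-1}a^{j-1}(F-F(\infty))$, we arrange that $F=1/a+O(a^{-2})$.
The form
\[
 \beta=\re\Bigl[-i\Bigl(\frac{\bar a}{1+|a|^2}-F(a)\Bigr)da\Bigr]
\]
is then Lipschitz on $\PP^1$. Off $E$, including at infinity, it is
smooth and $d\beta=\FS$. Write $\beta=\sum_lf_l\,dX_l$, where the $X_l$
are linear coordinates on $\HH$ and the $f_l$ are Lipschitz on $\HH$
and smooth near $\PP^1\setminus E$.

For real linear maps $L,L':\gamma(x)\to\HH$ put
\[
 \mathcal B(L,L')=\sum_l\bigl((df_l)_{\gamma(x)}\circ L\bigr)
 \wedge(X_l\circ L').
\]
Since $\gamma$ omits $E$, this bilinear form is defined a.e., and it is
uniformly bounded. For $L=\nabla\gamma(x)$, complex linearity gives
$\mathcal B(L,L)=\FS(Le,iLe)=c_0|L|^2$ with an absolute constant
$c_0>0$. Consequently, for every $L'$,
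\begin{equation}\label{eq:coercive}
 \mathcal B(L,L')\ge c_0|L'|^2-C|L'|\,|L-L'|.
\end{equation}
Indeed, if $|L-L'|\le|L'|$, compare with $\mathcal B(L,L)$. Otherwise
$|L|\le2|L-L'|$, and both $|\mathcal B(L,L')|$ and $|L'|^2$ are at most
$C|L'|\,|L-L'|$.

\smallskip\noindent\emph{The energy bound.}
Let $\eta\in C_c^\infty(U)$ be real. Apply \eqref{eq:stokes} to
$\eta^2f_l^\eps(\gamma_n)$ and $X_l(\gamma_k)$, where $f_l^\eps$ is a
mollification of $f_l$. Let $n\to\infty$, using
Theorem~\ref{thm:gauss}. Then let $\eps\to0$, using dominated
convergence and the fact that $\gamma\notin E$ a.e. Summing over $l$
gives
\[
 \int\eta^2\mathcal B(\nabla\gamma,\nabla\gamma_k)\,d\sigma
 =-2\sum_l\int\eta f_l(\gamma)\,\nabla\eta\wedge\nabla X_l(\gamma_k)
 \,d\sigma.
\]
Take $\eta=\chi\theta_k$. Here $\chi$ is a fixed cutoff equal to $1$ on
$U'$, and $\theta_k$ comes from Lemma~\ref{lem:theta} with
$2b=c_{3/2}$. By \eqref{eq:coercive},
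\[
 c_0\norm{\eta\nabla\gamma_k}_2^2\le
 C\norm{\nabla\eta}_2\norm{\eta\nabla\gamma_k}_2
 +C\norm{\nabla\gamma-\nabla\gamma_k}_{3/2}
 \norm{\theta_k\nabla\gamma_k}_3.
\]
The last product is bounded by \eqref{eq:rate}, and so is
$\norm{\nabla\eta}_2$. Hence $\nabla(\theta_k\gamma_k)$ is bounded in
$L^2(U',\sigma)$.

\smallskip\noindent\emph{Closedness.}
Typically $\theta_k=1$, and then $\nabla\theta_k=0$. So
$\nabla(\theta_k\gamma_k)\to\nabla\gamma$ in measure, and therefore
weakly in $L^2(U',\sigma)$. Mazur's lemma gives uniformly bounded smooth
maps $\phi_n:U'\to\HH$ with $\phi_n\to\gamma$ and
$\nabla\phi_n\to\nabla\gamma$ strongly in $L^2(U',\sigma)$.

Let $\Xi$ be a test $1$-form on $U'\times\PP^1$, extended to a test
form on $U'\times\HH$. Since $T$ is closed,
$\int(\mathrm{id},\phi_n)^*d\Xi\wedge T=0$. The integrand is a
polynomial of degree at most two in $\nabla\phi_n$, whose coefficients
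are bounded and converge in measure. In the limit,
$\langle\widetilde T,d\Xi\rangle=0$. Positivity is clear from the
definition.
\end{proof}

\section{A Schwarz lemma for pairs of points}\label{sec:schwarz}

For two disjoint bounded graphs, the difference $y=h_1-h_2$ takes
values in a punctured disk. The Schwarz lemma then bounds $|y'|$ by a
multiple of $|y|\log(1/|y|)$. We prove the corresponding bound without
having any leaves. Estimate \eqref{eq:diag} takes the place of
disjointness.

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(i)}]
After scaling, $x_0=0$ and $R=1/4$. Replace $E$ by a compact subset of
at least half its area. Constants denoted by $C_E$ depend only on this
area. We work on
\[
 \mathcal M=\{(x_1,a_1,x_2,a_2)\in(B(0,R)\times\PP^1)^2:x_1\ne x_2\},
\]
with the functions
\[
 y=x_1-x_2,\quad \lambda=-\log|y|^2>1,\quad
 q=\frac{\delta(a_1,a_2)}{|y|\lambda},\quad
 b=\tfrac1{25}-|x_1|^2-|x_2|^2.
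\]

\smallskip\noindent\emph{Green's formula.}
By Proposition~\ref{prop:lift}, the current
\[
 S=(\widetilde T\otimes\widetilde T)\wedge\ddc\log|y|^2
\]
is positive, closed, and of bidimension $(1,1)$ on $\mathcal M$. Write
$e_j=e(x_j)$ and $\tilde e_j=\tilde e(x_j)$, and set
\[
 V=\frac1{|y|}\bigl(\det(e_2,y)\,\tilde e_1,\ \det(e_1,y)\,\tilde e_2
 \bigr),\qquad d\sigma_2=\frac{d\sigma(x_1)\,d\sigma(x_2)}{|y|^2}.
\]
Let $\LL\Psi$ denote the Levi form of a smooth function $\Psi$,
evaluated on $V$ at the point $(x_1,\gamma(x_1),x_2,\gamma(x_2))$. We
have $\ddc\log|y|^2=i\vartheta\wedge\bar\vartheta$ with
$\vartheta=\det(dy,y)/|y|^2$. Evaluating on the complex plane spanned
by $(\tilde e_1,0)$ and $(0,\tilde e_2)$ gives
$\ddc\Psi\wedge S=4\,\LL\Psi\,\sigma_2$. Since $S$ is closed,
\begin{equation}\label{eq:green}
 \int\zeta\,\LL\Psi\,d\sigma_2=\int\Psi\,\LL\zeta\,d\sigma_2
\end{equation}
for smooth $\Psi,\zeta$ whose supports have compact intersection in
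$\mathcal M$.

Cramer's rule gives $dy(V)=-\det(e_1,e_2)\,y/|y|$, which is parallel to
$y$. Also $|dx_j(V)|\le1$. It follows that
\begin{equation}\label{eq:levi}
 \LL\lambda=0,\quad |\partial\lambda(V)|=\frac{\delta}{|y|},\quad
 \LL(-\log\lambda)=q^2,\quad \LL\log b\ge-b^{-2},
\end{equation}
the last inequality holding where $b>0$.

\smallskip\noindent\emph{The comparison function.}
Choose smooth functions $0\le\chi_\eps\le C_E$ on $\PP^1$, of mean one
and supported in the $\eps$-neighborhood of $E$. Solve
\[
 \ddc g_\eps=(1-\chi_\eps)\FS,\qquad -C_E\le g_\eps\le0.
\]
The uniform bound holds because the Green function of $\PP^1$ is
integrable. Where $b>0$ and $a_1\ne a_2$, put
\[
 \Lambda=\log(b^2q^2)+g_\eps(a_1)+g_\eps(a_2).
\]
There $\ddc\log\delta^2=-\FS(a_1)-\FS(a_2)$. By \eqref{eq:levi},
\[
 \LL\Lambda\ge2q^2-2b^{-2}-\mathcal E_\eps,\qquad
 \mathcal E_\eps=C\sum_{j=1}^2
 \chi_\eps(\gamma(x_j))\,|\nabla\gamma(x_j)|^2.
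\]

Take a smooth convex $F$ with $F=0$ on $(-\infty,1]$ and $F'=1$ on
$[2,\infty)$. Then $\Psi=F(\Lambda)$ extends by zero to a smooth
function on $\mathcal M$, and $0\le\Psi\le\lambda$. Where $\Lambda>1$
we have $b^2q^2>2$. Fix $C_E'$ so that $\Lambda\ge2$ on
$D=\{b>0,\ bq\ge C_E'\}$ for every $\eps$. Then
\begin{equation}\label{eq:sub}
 \LL\Psi\ge q^2\mathbf 1_D-\mathcal E_\eps\mathbf 1_{\{b>0\}}.
\end{equation}

\smallskip\noindent\emph{Removing the diagonal.}
Let $\zeta=\zeta_0(\lambda-N)$, where $\zeta_0$ is a smooth
$[0,1]$-valued function equal to $1$ on $(-\infty,0]$ and to $0$ on
$[1,\infty)$. By \eqref{eq:levi},
$\LL\zeta=\zeta_0''(\lambda-N)\,\delta^2/|y|^2$. Combining
\eqref{eq:green}, \eqref{eq:sub} and \eqref{eq:diag}, we find
\[
 \int_D\zeta q^2\,d\sigma_2\le
 \int_{\{b>0\}}\zeta\mathcal E_\eps\,d\sigma_2+CNe^{-\alpha N/2},
\]
with $C$ independent of $\eps$ and $N$. For fixed $N$, the integral on
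the right tends to zero with $\eps$. This follows from dominated
convergence, since $\nabla\gamma\in L^2_{\mathrm{loc}}$ and $\gamma$
omits $E$. Letting $N\to\infty$ gives $\int_Dq^2\,d\sigma_2=0$.

Thus $bq<C_E'$ for $\sigma\otimes\sigma$-almost every pair of distinct
points with $b>0$. On $B(0,1/8)^2$ we have
$b\ge\frac1{25}-\frac1{32}$, so \eqref{eq:loglip} holds for almost
every pair. It follows that the averages of $\gamma$ over small balls
centered on $\supp T$ converge locally uniformly. Their limit equals
$\gamma$ a.e.\ and satisfies \eqref{eq:loglip} everywhere.
\end{proof}

\section{Leaves and transverse measures}

\subsection{Integration of the null directions}

Yao \cite{Ya} proved a Frobenius theorem for log-Lipschitz
distributions that are involutive on an open set. Our line field is
defined only on $\supp T$, and we use the closedness of $T$ in place of
involutivity.

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(ii)}]
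Choose unitary coordinates centered at the given point, with
$\gamma(0)=[0:1]$. By part (i), the slope $v$ is log-Lipschitz and
bounded by $1$ on $\supp T\cap\Delta_r^2$ for small $r$. Extend its
real and imaginary parts to get a log-Lipschitz function on $\C^2$ with
$|v|\le2$. Write $w=s+it$, and consider the real vector fields
\[
 X=(v,1),\qquad Y=(iv,i).
\]
With $\mu=|e_w|^2\sigma=\ddc_zu\,dA(w)$, formula \eqref{eq:polar} reads
$\Theta\wedge T=\Theta(X,Y)\mu$. Thus \eqref{eq:stokes} becomes
\begin{equation}\label{eq:XY}
 \int(X\psi\,Y\phi-Y\psi\,X\phi)\,d\mu=0.
\end{equation}
Taking $\phi=s$ and $\phi=t$, we see that
$\int X\psi\,d\mu=\int Y\psi\,d\mu=0$ for test functions $\psi$ on
$\Delta_r^2$. Since $u$ is bounded, the slices $\ddc_zu$ have uniformly
bounded mass on $\Delta_r$.

\smallskip\noindent\emph{An approximate first integral.}
Mollify $v$ to get fields $X_\eps,Y_\eps$. They differ from $X,Y$ by
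$O(\eps\log\frac1\eps)$ and have Lipschitz constants
$O(\log\frac1\eps)$. Fix $\rho\le r/10$ so small that their flows for
times at most $\rho$ are $\eps^{-1/10}$-Lipschitz. By Gronwall's
inequality, these flows converge uniformly to the unique flows of $X$
and $Y$.

Let $Q=\{|s|,|t|<\rho\}$. For $(z,w)\in\C\times Q$, follow $X$ to $s=0$
and then $Y$ to $t=0$, and call the endpoint $(\pi(z,w),0)$. The map
$(\pi,w)$ is a homeomorphism of $\C\times Q$. We write its inverse as
$(\xi,w)\mapsto(h_\xi(w),w)$, so that $h_\xi(0)=\xi$. Define $\pi_\eps$
in the same way from $X_\eps,Y_\eps$.

For real $f\in C_c^\infty(\Delta_{r/2})$, the function
$\phi_\eps=f\circ\pi_\eps$ vanishes for $|z|>9r/10$ and tends uniformly
to $f\circ\pi$. It satisfies $|d\phi_\eps|\le C\eps^{-1/5}$,
$X_\eps\phi_\eps=0$, and $Y_\eps\phi_\eps=0$ on $\{s=0\}$. Hence
\begin{equation}\label{eq:small}
 \sup|X\phi_\eps|+\sup_{s=0}|Y\phi_\eps|\le
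 C\eps^{4/5}\log\tfrac1\eps.
\end{equation}

\smallskip\noindent\emph{Invariance in the second direction.}
Let $\psi\in C_c^\infty(\C\times Q)$. Solve $X_\eps\psi_\eps=\psi$
separately on $s>0$ and on $s<0$, with $\psi_\eps=0$ near $s=\pm\rho$.
Then $|\psi_\eps|\le C$ and $|d\psi_\eps|\le C\eps^{-1/10}$ for
$s\ne0$. Apply \eqref{eq:XY} to $\kappa(s/\tau)\psi_\eps$ and
$\phi_\eps$, where $\kappa$ is smooth, vanishes near $0$, and equals
$1$ outside $[-1,1]$. The slab $|s|<\tau$ has $\mu$-mass $O(\tau)$.
Letting $\tau\to0$, we get
\[
 \Bigl|\int(X\psi_\eps\,Y\phi_\eps-Y\psi_\eps\,X\phi_\eps)\,d\mu\Bigr|
 \le C\sup_{s=0}|Y\phi_\eps|.
\]
Now $X\psi_\eps=\psi+O(\eps^{9/10}\log\frac1\eps)$. With
\eqref{eq:small}, this gives
$\int\psi\,Y\phi_\eps\,d\mu=O(\eps^{7/10}\log\frac1\eps)$. We also have
$\int\psi\,X\phi_\eps\,d\mu\to0$. Integrating by parts and passing to
the limit, we obtain
\begin{equation}\label{eq:invariant}
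 \int f(\pi)\,X\psi\,d\mu=\int f(\pi)\,Y\psi\,d\mu=0.
\end{equation}
Because of the factor $f(\pi)$, the function $\psi$ need not have
compact support in $z$.

\smallskip\noindent\emph{The leaves.}
Take $\psi=\chi(w)$ in \eqref{eq:invariant}, with
$\chi\in C_c^\infty(Q)$. This shows that, on $\Delta_{r/2}\times Q$,
the image of $\mu$ under $(\pi,w)$ is a product $\nu\otimes dA$. Next
take $\psi=z\chi(w)$. Since $f$ is arbitrary and $h_\xi$ depends
continuously on $\xi$, for every $\xi\in\supp\nu$ we get
\[
 \partial_sh_\xi=v(h_\xi,w),\qquad \partial_th_\xi=iv(h_\xi,w)
\]
in distributions. So $h_\xi$ is holomorphic with $h_\xi'=v(h_\xi,w)$.
Its graph $\Gamma_\xi$ is the fiber $\pi^{-1}(\xi)$, so these graphs
are disjoint. For a test form $\Theta$ on $\pi^{-1}(\Delta_{r/2})$,
\[
 \int\Theta\wedge T=\int\Theta(X,Y)\,d\mu
 =\int\Bigl(\int_{\Gamma_\xi}\Theta\Bigr)d\nu(\xi).
\]
The two descriptions of the slices of $\mu$, as $\ddc_zu(\cdot,w)$ and
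as the image of $\nu$ under $\xi\mapsto h_\xi(w)$, are weakly
continuous in $w$. They therefore agree at $w=0$, which proves
\eqref{eq:laminar}. On overlapping boxes the plaques agree, by
uniqueness for log-Lipschitz differential equations, and the transverse
measures correspond because $T$ determines them.

Finally, \eqref{eq:weak} and \eqref{eq:laminar} show that the
subharmonic function $u|_{\Gamma_\xi}$ is harmonic for $\nu$-a.e.\
$\xi$. By continuity it is harmonic for every $\xi\in\supp\nu$.
\end{proof}

\subsection{The corollaries}

\begin{proof}[Proof of Corollary~\ref{cor:char}]
Under (a), the tangent lines of the graphs in Definition~\ref{def:ul}
represent $\gamma$, and they vary continuously by Cauchy's estimates.
This gives (b). A continuous map to $\PP^1$ locally omits an open set,
so (b) implies (c). Theorem~\ref{thm:main} shows that (c) implies (a).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cyl}]
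Letting $R\to\infty$ in \eqref{eq:loglip} shows that $\gamma$ is
constant, say $\gamma=[0:1]$. Then $u_{w\bar w}=u_{w\bar z}=0$, so
$u_w$ is entire and
\[
 u(z,w)=u(z,0)+2\re\int_0^wu_w(z,\zeta)\,d\zeta.\qedhere
\]
\end{proof}

\subsection{Three examples}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
For the example $u=|zw|^2$ of \cite{YY}, we have $\gamma=[z:-w]$ and
$\sigma$ is absolutely continuous. Thus $\gamma$ omits every set of
area zero. It has no continuous representative at the origin, so $T$ is
not uniformly laminar there.

Next, on $\Delta_{1/2}^2$ let
\[
 u=(1+\re w)\,|z|^{2/(1+\re w)}.
\]
This function is Lipschitz. For $z\ne0$ it is obtained by substituting
the pluriharmonic functions $\log|z|$ and $1+\re w$ into the convex,
$1$-homogeneous function $(a,b)\mapsto be^{2a/b}$. Hence it is
plurisubharmonic and satisfies \eqref{eq:hcma} there. Both properties
extend across the pluripolar set $\{z=0\}$. The null slope is
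$v=z\log|z|/(1+\re w)$, which is bounded and is not Lipschitz.

Finally, let $u=\max\{0,\re z,\re w\}$. Its Levi current is carried by
three real half-hyperplanes. It has rank one $\sigma$-a.e., and its
Gauss map takes exactly three values. All three occur near each point
of the common edge, so the current is not uniformly laminar there.
\end{proof}

\end{document}
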